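\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{de}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Gh}{\widehat{\mathbb{G}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}_c(\mathbb{G})}
\newcommand{\gh}{\widehat{\gamma}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sic}{\mathrm{sc}}

\title[Spectral decompositions of individual measures]{Spectral decompositions of individual translation-bounded measures}
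\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a translation-bounded measure on a second countable locally compact Abelian group, with diffraction $\gh$ along a van Hove sequence. We prove that $\Lambda$ is the sum of two translation-bounded measures whose diffraction measures, along the same sequence, are the pure point part and the continuous part of $\gh$. Aujogue had obtained this for almost every element of an ergodic system. We then settle the corresponding problem for the absolutely continuous and singular continuous parts. They lift to summands of $\Lambda$ exactly when they are Fourier transforms of measures, and the summands can then be made to grow arbitrarily slowly. They need not lift to translation-bounded summands, even for a strictly ergodic subset of $\Z$. For a strictly ergodic Delone set of finite local complexity they need not lift at all. In particular the generalized Eberlein decomposition of an autocorrelation does not always exist.
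\end{abstract}

\maketitle

\section{\textsf{Outline}}

In Hof's theory of diffraction \cite{Hof}, a distribution of matter is a translation-bounded measure $\Lambda$ on a locally compact Abelian (LCA) group $\G$, which we take second countable. One fixes a van Hove sequence $\A=(A_n)$ and forms, when it exists, the vague limit
\[
\gamma=\lim_{n\to\infty}\frac1{|A_n|}\,\Lambda|_{A_n}*\widetilde{\Lambda|_{A_n}} .
\]
This is the \emph{autocorrelation} of $\Lambda$. Its Fourier transform $\gh$, a positive measure on the dual group $\Gh$, is the \emph{diffraction} of $\Lambda$. It has a Lebesgue decomposition
\[
\gh=\gh_\pp+\gh_\cc,\qquad \gh_\cc=\gh_\ac+\gh_\sic .
\]
Aujogue \cite{Auj} asked whether these terms come from pieces of $\Lambda$.

\medskip
\textbf{Q1.} \textit{Is every $\Lambda$ as above a sum $\Lambda_\pp+\Lambda_\cc$ of translation-bounded measures with diffraction $\gh_\pp$ and $\gh_\cc$?}

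\medskip
\textbf{Q2.} \textit{Is it a sum $\Lambda_\pp+\Lambda_\ac+\Lambda_\sic$ of translation-bounded measures with diffraction $\gh_\pp$, $\gh_\ac$ and $\gh_\sic$?}

\medskip
The main theorem of \cite{Auj} answers Q1 positively for almost every $\Lambda$ in an ergodic system, by conditioning on the Kronecker factor. Baake and Strungaru \cite{BS} constructed such splittings for individual point sets coming from Pisot inflations. The orthogonality of summands of different spectral types was studied in \cite{Str3} and proved in general in \cite{LS}. For functions on countable groups, the splitting into a compact and a weakly mixing part of Moreira, Richter and Robertson \cite[Section 3]{MRR} gives a version of Q1 along a subsequence of $\A$.

Question Q2 is left open in \cite{Auj}, and Lenz and Strungaru \cite{LS} list the existence of a three-term decomposition as an open problem. It contains a question about $\gamma$ alone. The measure $\gh_\pp$ is always the Fourier transform of a measure, by the Eberlein decomposition \cite{AG}. When $\gh_\ac$ and $\gh_\sic$ are too, one says that $\gamma$ has a \emph{generalized Eberlein decomposition}. Strungaru proved that this is so when $\gamma$ is supported on a Meyer set \cite{Str1,Str2}. In general the three terms exist as tempered distributions or semi-measures, and Spindeler and Strungaru \cite{SS1,SS2} raise the problem of whether they are measures.

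\subsection*{\textsf{Overview on the content}}
Our main result answers Q1 for every measure and every van Hove sequence. No dynamical assumption is made and no subsequence is extracted (Theorems \ref{th:exist} and \ref{th:unique} in the main text).

\medskip
\textbf{Theorem 1.} \textit{Let $\Lambda$ be a translation-bounded measure with diffraction $\gh$ along $\A$.}

(i) \textit{One has $\Lambda=\Lambda_\pp+\Lambda_\cc$, where $\Lambda_\pp$ and $\Lambda_\cc$ are translation-bounded and have diffraction $\gh_\pp$ and $\gh_\cc$ along $\A$. The measure $\Lambda_\pp$ obeys the same translation bound as $\Lambda$, and is positive if $\Lambda$ is.}

(ii) \textit{The summands are unique up to a measure with zero autocorrelation.}

\medskip
If $\Lambda$ is supported on a regular model set, the summands can be chosen on that set (Corollary \ref{cor:meyer}). The dependence on $\A$ cannot be removed, even when $\gh$ is the same for all van Hove sequences (Proposition \ref{prop:nonuniform}).

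For Q2 we first allow summands that are not translation-bounded. The autocorrelation then carries the only obstruction (Theorem \ref{th:general} and Corollary \ref{cor:three}).

\medskip
\textbf{Theorem 2.} \textit{A decomposition $\Lambda=\Lambda_\pp+\Lambda_\ac+\Lambda_\sic$ into Radon measures with diffraction $\gh_\pp,\gh_\ac,\gh_\sic$ exists if and only if $\gamma$ has a generalized Eberlein decomposition. In that case the local masses of the summands can be made to grow more slowly than any prescribed function tending to infinity.}

\medskip
For generic points of dynamical systems we also characterize when translation-bounded summands exist (Theorem \ref{th:admissible}). Both criteria can fail, for very regular point sets (Theorems \ref{th:meyer} and \ref{th:flc}).

\medskip
\textbf{Theorem 3.} \textit{Let $\G=\R$.}

(i) \textit{There is a subset of $\Z$ with strictly ergodic hull such that Q2 has a negative answer for every element of the hull and every van Hove sequence.}

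(ii) \textit{There is a Delone set with three gap lengths and strictly ergodic hull for which neither $\gh_\ac$ nor $\gh_\sic$ is the Fourier transform of a measure.}

\medskip
By (i), Q2 fails also in the almost sure form proposed in \cite{Auj}, and the growth in Theorem 2 cannot be improved to boundedness. By (ii), the theorem of \cite{Str1,Str2} does not extend from Meyer sets to sets of finite local complexity.

The positive results rest on one construction (Section \ref{sec:glue}), which pastes approximate summands together on successive shells. This idea goes back to Marcinkiewicz's proof of the completeness of Besicovitch spaces \cite{Mar}; see \cite{LSS} for van Hove sequences. Here the approximations are also made to change slowly, which controls the vague limits even for unbounded summands. The examples (Section \ref{sec:examples}) use a Gaussian system whose spectral measure is singular with absolutely continuous convolution square. Such systems are classical, see for instance \cite{NP}.

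\section{\textsf{Generalities on translation-bounded measures}}

If $\G$ is compact, every diffraction measure is pure point and there is nothing to prove. So $\G$ is non-compact from now on. A \emph{measure} on $\G$ is a complex Radon measure, and $|A|$ is the Haar measure of $A$. We write $\widetilde\varphi(t)=\overline{\varphi(-t)}$ and $\widehat\varphi(\omega)=\int\varphi\,\overline\omega\,dt$, and likewise for measures. Locally integrable functions are regarded as measures.

\subsection{\textsf{Norms and averages}}
Fix a symmetric, open, relatively compact neighbourhood $U$ of $0$ and put
\[
\|M\|=\sup_{t\in\G}|M|(t+U).
\]
The measure $M$ is \emph{translation-bounded} if $\|M\|<\infty$. For compact $L$ there is a constant $c_L$ with $|M|(t\pm L)\le c_L\|M\|$ for all $t$. By Fubini's theorem, $|M|(B)\le\|M\|\,|B+U|/|U|$ for Borel sets $B$.

Let $\partial^KA$ be the set of $t$ such that $t+K$ meets both $A$ and its complement. A \emph{van Hove sequence} is a sequence $\A=(A_n)$ of compact sets of positive measure with $|\partial^KA_n|=o(|A_n|)$ for all compact $K$. This covers the usual definition \cite{Sch}. For non-empty compact $K$ one has $|A_n+K|/|A_n|\to1$, and hence $|A_n|\to\infty$. There is a constant $c$ such that every translation-bounded $M$ satisfies
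\begin{equation}\label{eq:mass}
|M|(A_n)\le c\,\|M\|\,|A_n|,\qquad |M|(\partial^KA_n)=o(|A_n|).
\end{equation}
For bounded Borel functions we put
\[
\langle f,g\rangle_n=\frac1{|A_n|}\int_{A_n}f\,\overline g\,dt,\qquad \|f\|_\A=\limsup_n\,\langle f,f\rangle_n^{1/2}.
\]
If $k$ is a compactly supported measure, the Cauchy--Schwarz inequality gives $\|f*k\|_\A\le|k|(\G)\,\|f\|_\A$.

We fix once and for all functions $u_j=v_j*\widetilde{v_j}$, with $0\le v_j\in\Cc$ and $\int v_j=1$, whose supports lie in $U$ and shrink to $\{0\}$. They are symmetric, $0\le\widehat{u_j}\le1$, and $\widehat{u_j}\to1$ pointwise.

\subsection{\textsf{Autocorrelation and diffraction}}
For arbitrary measures $M,N$ let
\[
[M,N]_n=\frac1{|A_n|}\,M|_{A_n}*\widetilde{N|_{A_n}} .
\]
For compact $L$ one has
\begin{equation}\label{eq:var}
\big|[M,N]_n\big|(L),\ \big|[N,M]_n\big|(L)\ \le\ c_L\,\frac{|M|(A_n)}{|A_n|}\,\big\|N|_{A_n}\big\| .
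\end{equation}
If $M,N$ are translation-bounded and $\varphi,\psi\in\Cc$, then
\begin{equation}\label{eq:test}
[M,N]_n*\varphi*\widetilde\psi\,(0)-\langle M*\varphi,N*\psi\rangle_n\longrightarrow0,
\end{equation}
because $M|_{A_n}*\varphi$ and $\I_{A_n}(M*\varphi)$ are uniformly bounded and agree outside a van Hove boundary. A measure is determined by its values on the functions $\varphi*\widetilde\psi$.

A positive measure $\widehat\eta$ on $\Gh$ is the \emph{Fourier transform} of a measure $\eta$ if
\begin{equation}\label{eq:FT}
\eta*\varphi*\widetilde\psi\,(t)=\int\omega(t)\,\widehat\varphi(\omega)\overline{\widehat\psi(\omega)}\,d\widehat\eta(\omega)\qquad(\varphi,\psi\in\Cc,\ t\in\G).
\end{equation}
The measures $\eta$ having such a transform are exactly the positive definite ones \cite{BF}, and they satisfy $\widetilde\eta=\eta$. A measure $\Lambda$, translation-bounded or not, has \emph{diffraction} $\gh$ along $\A$ if $[\Lambda,\Lambda]_n\to\gamma$ vaguely. When $\Lambda$ is translation-bounded, \eqref{eq:test} gives
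\begin{equation}\label{eq:plancherel}
\lim_n\,\langle\Lambda*\varphi,\Lambda*\psi\rangle_n=\int\widehat\varphi\,\overline{\widehat\psi}\,d\gh .
\end{equation}
For a Borel set $\cP\subseteq\Gh$, we say that a decomposition $\Lambda=M+N$ \emph{lifts} $\cP$ if $M$ and $N$ have diffraction $\gh|_\cP$ and $\gh|_{\Gh\setminus\cP}$ along $\A$.

\subsection{\textsf{Dynamical systems}}
Write $\Lambda.t=\Lambda*\delta_{-t}$. A \emph{system} $(X,\G,m)$ consists of a norm-bounded, vaguely compact, invariant set $X$ of measures and an invariant probability measure $m$ on it. Put $\cN_\varphi(\Lambda)=\Lambda*\varphi(0)$, so that $\cN_\varphi(\Lambda.t)=\Lambda*\varphi(t)$. By \cite{BL} there is a unique positive measure $\gh$, the diffraction of the system, such that $\widehat\varphi\mapsto\cN_\varphi$ extends to an isometry
\[
\Theta:L^2(\Gh,\gh)\longrightarrow L^2(X,m).
\]
It intertwines multiplication by $\omega(t)$ with translation by $t$. We set
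\[
\cN^\cP_\varphi=\Theta(\I_\cP\,\widehat\varphi).
\]
A measure $\Lambda\in X$ is \emph{generic} along $\A$ if the averages of $F(\Lambda.t)$ over $A_n$ tend to $\int F\,dm$ for every continuous $F$. Its diffraction is then $\gh$. In a uniquely ergodic system every element is generic along every van Hove sequence. \emph{Strictly ergodic} means minimal and uniquely ergodic.

\subsection{\textsf{Spectral filters}}
The following form of Bochner--Fej\'er summation is proved in the appendix.

\begin{lem}\label{lem:kernel}
Let $\rho$ be a positive $\sigma$-finite Borel measure on $\Gh$.
\begin{itemize}
\item[(i)] For each countable subgroup $\cE\subseteq\Gh$ there are compactly supported probability measures $\kappa_j$ with $\widehat{\kappa_j}\to\I_\cE$ $\rho$-almost everywhere.
\item[(ii)] For each Borel set $\cP\subseteq\Gh$ there are $k_j\in\Cc$ with $|\widehat{k_j}|\le2$ and $\widehat{k_j}\to\I_\cP$ $\rho$-almost everywhere.
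\end{itemize}
\end{lem}

Such kernels recover a summand from the sum.

\begin{lem}\label{lem:filter}
Let $\Lambda=M+N_1+\dots+N_r$, where the summands are translation-bounded and have diffraction along $\A$. Suppose that the diffraction of $M$ is concentrated on $\cP$ and those of the $N_i$ on $\Gh\setminus\cP$. Let $k_j$ be compactly supported measures with $\widehat{k_j}\to\I_\cP$ boundedly and almost everywhere for each of these diffraction measures. Then
\[
\|M*\varphi-\Lambda*k_j*\varphi\|_\A\longrightarrow0\qquad(\varphi\in\Cc).
\]
\end{lem}

\begin{proof}
The seminorm is at most $\|M*(\varphi-k_j*\varphi)\|_\A+\sum_i\|N_i*k_j*\varphi\|_\A$. Each term tends to zero by \eqref{eq:plancherel} and dominated convergence.
\end{proof}

\section{\textsf{Gluing approximate summands}}\label{sec:glue}

In this section $\Lambda$ is translation-bounded with diffraction $\gh$ along $\A$, and $\cP\subseteq\Gh$ is Borel. A \emph{weight} is a function $w:\G\to[1,\infty)$ tending to infinity at infinity.

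\begin{de}
A sequence $(M_j)$ of translation-bounded measures is \emph{$\cP$-approximating} if the following two conditions hold.
\begin{itemize}
\item[(A1)] There are compactly supported measures $k_j$ such that, for all $\varphi\in\Cc$,
\[
\widehat{k_j}\widehat\varphi\to\I_\cP\widehat\varphi\ \text{ in }L^2(\gh),\qquad \|M_j*\varphi-\Lambda*k_j*\varphi\|_\A\to0 .
\]
\item[(A2)] For each compact $L$, the numbers $\limsup_n|[M_i,M_j]_n|(L)$ and $\limsup_n|[M_i,\Lambda]_n|(L)$ are bounded independently of $i$ and $j$.
\end{itemize}
\end{de}

By \eqref{eq:mass} and \eqref{eq:var}, condition (A2) is automatic when $\sup_j\|M_j\|<\infty$.

\begin{prop}\label{prop:glue}
Let $(M_j)$ be $\cP$-approximating and let $w$ be a weight. There is a decomposition $\Lambda=M+N$ lifting $\cP$, with $[M,N]_n\to0$ vaguely, such that:
\begin{itemize}
\item[(a)] on each set of some countable Borel partition of $\G$, the measure $M$ agrees with a convex combination of the $M_j$;
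\item[(b)] $|M|(t+U)=O(w(t))$.
\end{itemize}
If $\|M_j\|<R$ for all $j$, one can also arrange that $\|M\|\le R$.
\end{prop}

\begin{proof}
We proceed in four steps.

\textbf{(i)} \textit{Slowing the sequence down.} Inserting finitely many convex combinations of $M_j$ and $M_{j+1}$ between these two terms, for every $j$, preserves (A1) and (A2). Subdividing finely enough and relabelling, we may assume that
\begin{equation}\label{eq:slow}
R_j\,\|M_{j+1}-M_j\|\longrightarrow0,\qquad\text{where }R_j=1+\max_{i\le j+1}\|M_i\| .
\end{equation}
In the case of the last assertion we may also assume $\|M_j\|+\|M_{j+1}-M_j\|\le R$.

\textbf{(ii)} \textit{A diagonal argument.} Put $B(\varphi,\psi)=\int_\cP\widehat\varphi\,\overline{\widehat\psi}\,d\gh$. By (A1), \eqref{eq:test} and \eqref{eq:plancherel},
\[
\lim_j\ \limsup_n\ \big|[M_j,M_j]_n*\varphi*\widetilde\psi\,(0)-B(\varphi,\psi)\big|=0,
\]
and the same holds for $[M_j,\Lambda]_n$. Fix an exhaustion $(L_j)$ of $\G$ by compact sets, and a countable set $\mathcal D\subset\Cc$ such that each $\varphi\in\Cc$ is a uniform limit of elements of $\mathcal D$ supported in a common compact set.

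Consider the differences just displayed for the first $j$ pairs in $\mathcal D^2$, and the variations of $[M_j,M_j]_n$ and $[M_j,\Lambda]_n$ on $L_1,\dots,L_j$. Choose $n_j$ so that, for $n\ge n_j$, none of these finitely many quantities exceeds its upper limit by more than $1/j$.

Suppose now that $j(n)\to\infty$ and $n\ge n_{j(n)}$. By (A2), the sequences $[M_{j(n)},M_{j(n)}]_n$ and $[M_{j(n)},\Lambda]_n$ have bounded variation on each compact set. Every vague cluster point $\eta$ of either sequence satisfies $\eta*\varphi*\widetilde\psi(0)=B(\varphi,\psi)$ on $\mathcal D^2$. This extends to all $\varphi,\psi$, since $B(\varphi,\varphi)\le\gamma*\varphi*\widetilde\varphi(0)$ makes $B$ continuous. The identity determines $\eta$. Hence
\begin{equation}\label{eq:diag}
[M_{j(n)},M_{j(n)}]_n\to\eta,\qquad[M_{j(n)},\Lambda]_n\to\eta,\qquad\widehat\eta=\gh|_\cP .
\end{equation}

\textbf{(iii)} \textit{Construction of $M$.} Let $C_0=\emptyset$ and $\nu_0=0$. Given $C_{j-1}$, choose $\nu_j>\max(\nu_{j-1},n_j)$ such that
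\[
|A_n|\ge jR_j\sum_{i\le j}|M_i|(C_{j-1})\qquad\text{for all }n>\nu_j .
\]
Then choose a compact set $C_j$ containing $C_{j-1}+U+U$, $L_j$ and $A_1,\dots,A_{\nu_j}$, with $w\ge R_{j+1}$ outside $C_j$. Define
\[
M=\sum_{j\ge1}M_j|_{C_j\setminus C_{j-1}} .
\]
Property (a) is clear. If $C_j$ is the first of these sets that meets $t+U$, then $t+U\subseteq C_{j+1}\setminus C_{j-1}$. Therefore $|M|(t+U)$ is at most $\|M_j\|+\|M_{j+1}-M_j\|$, and also at most $2R_j$. Since $w(t)\ge R_j$ when $j\ge2$, this gives (b) and the last assertion.

\textbf{(iv)} \textit{Correlations of $M$.} For $\nu_j<n\le\nu_{j+1}$ put $j(n)=j$. Then $A_n\subseteq C_{j+1}$, so $\|M|_{A_n}\|\le2R_j$ and
\[
|M-M_j|(A_n)\le\sum_{i\le j}|M_i|(C_{j-1})+|M_{j+1}-M_j|(A_n).
\]
By \eqref{eq:mass} and \eqref{eq:slow},
\[
R_j\,\frac{|M-M_j|(A_n)}{|A_n|}\le\frac1j+c\,R_j\|M_{j+1}-M_j\|\longrightarrow0 .
\]
It follows from \eqref{eq:var} that $[M-M_j,M]_n$, $[M_j,M-M_j]_n$ and $[M-M_j,\Lambda]_n$ tend to zero in variation on compact sets. With \eqref{eq:diag} we get $[M,M]_n\to\eta$ and $[M,\Lambda]_n\to\eta$. Hence also $[\Lambda,M]_n\to\widetilde\eta=\eta$. For $N=\Lambda-M$ this yields $[M,N]_n\to0$ and $[N,N]_n\to\gamma-\eta$, as required.
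\end{proof}

\section{\textsf{The pure point/continuous decomposition}}

\subsection{\textsf{Existence of the decomposition}}

\begin{theo}\label{th:exist}
Let $\Lambda$ be translation-bounded with diffraction $\gh$ along $\A$. Then $\Lambda=\Lambda_\pp+\Lambda_\cc$, where $\Lambda_\pp$ and $\Lambda_\cc$ have diffraction $\gh_\pp$ and $\gh_\cc$ along $\A$, and
\[
\|\Lambda_\pp\|\le\|\Lambda\|,\qquad[\Lambda_\pp,\Lambda_\cc]_n\to0 .
\]
If $\Lambda$ is real, or positive, so is $\Lambda_\pp$.
\end{theo}

\begin{proof}
We may assume $\Lambda\ne0$. The atoms of $\gh$ generate a countable group $\cE$, and $\gh|_\cE=\gh_\pp$. Take $\kappa_j$ from Lemma \ref{lem:kernel}(i) with $\rho=\gh$, and set
\[
k_j=(1-1/j)\,\kappa_j,\qquad M_j=\Lambda*k_j .
\]
Then $\|M_j\|<\|\Lambda\|$, and (A1) holds for $\cP=\cE$ by dominated convergence. Proposition \ref{prop:glue} gives the decomposition. Reality and positivity pass to $M_j$, and then to $\Lambda_\pp$ by property (a).
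\end{proof}

\begin{rem}
The same kernels give the factor maps of \cite{Auj}, without ergodicity. In any system $(X,\G,m)$ the functions $\Lambda\mapsto\cN_\varphi(\Lambda*\kappa_j)$ converge in $L^2(m)$ to $\cN^\cE_\varphi$. Along a subsequence they converge almost everywhere for all $\varphi\in\mathcal D$. Since $\|\Lambda*\kappa_j\|\le\|\Lambda\|$, the measures $\Lambda*\kappa_j$ then have a vague limit $\Lambda_\pp$ on an invariant Borel set of full measure. The maps $\Lambda\mapsto\Lambda_\pp$ and $\Lambda\mapsto\Lambda-\Lambda_\pp$ are equivariant. As $\Theta$ is an isometry, the image systems have diffraction $\gh_\pp$ and $\gh_\cc$.
\end{rem}

\subsection{\textsf{Uniqueness of the decomposition}}
Adding a translation-bounded measure with zero autocorrelation to one summand, and subtracting it from the other, changes neither diffraction. This is the only freedom.

\begin{theo}\label{th:unique}
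In the setting of Theorem \ref{th:exist}, let $\Lambda=M+N$ with $M,N$ translation-bounded. Suppose that, along $\A$, $M$ has pure point diffraction and $N$ has continuous diffraction. Then $M-\Lambda_\pp$ has zero autocorrelation along $\A$.
\end{theo}

\begin{proof}
Let $\cP$ be a countable set carrying $\gh_\pp$ and the diffraction of $M$. Take $k_j$ from Lemma \ref{lem:kernel}(ii), with $\rho$ the sum of all the diffraction measures involved. By Lemma \ref{lem:filter}, $\Lambda*k_j*\varphi$ converges for $\|\cdot\|_\A$ both to $M*\varphi$ and to $\Lambda_\pp*\varphi$. So $\|(M-\Lambda_\pp)*\varphi\|_\A=0$ for all $\varphi$, and \eqref{eq:test} concludes.
\end{proof}

\subsection{\textsf{Supports of the summands}}
Convolution spreads supports, but this can be undone when $\Lambda$ is dominated by a measure with pure point diffraction.

\begin{prop}\label{prop:support}
In the setting of Theorem \ref{th:exist}, suppose that $\Lambda=f\,\Xi$. Here $\Xi$ is a positive translation-bounded measure with pure point diffraction along $\A$, and $f$ is a Borel function with values in a compact convex set $D\subset\mathbb C$. Then there is a Borel function $g$ with values in $D$ such that $g\,\Xi$ and $(f-g)\,\Xi$ have diffraction $\gh_\pp$ and $\gh_\cc$.
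\end{prop}

\begin{proof}
Let $\cE$ be the group generated by the atoms of the diffraction measures of $\Lambda$ and $\Xi$. Take $\kappa_j$ from Lemma \ref{lem:kernel}(i) for the sum of these two measures. By \eqref{eq:plancherel}, after passing to a subsequence of $(\kappa_j)$,
\begin{equation}\label{eq:Xi}
\|\Xi*\kappa_j*u_j-\Xi*u_j\|_\A\le1/j .
\end{equation}
Put
\[
g_j=\frac{\Lambda*\kappa_j*u_j}{\Xi*\kappa_j*u_j},\qquad M_j=(g_j*u_j)\,\Xi .
\]
Where the denominator vanishes so does the numerator, and we let $g_j$ be a fixed point of $D$. Elsewhere $g_j$ is an average of values of $f$. So $g_j$ and $g_j*u_j$ take values in $D$, and $\sup_j\|M_j\|<\infty$.

For $\varphi\in\Cc$ we have
\[
M_j*\varphi(t)=\iint\varphi(t-s)\,g_j(r)\,u_j(s-r)\,dr\,d\Xi(s).
\]
Replacing $\varphi(t-s)$ by $\varphi(t-r)$ causes an error tending to zero uniformly in $t$, and turns the integral into $\big(g_j\cdot(\Xi*u_j)\big)*\varphi(t)$. By \eqref{eq:Xi}, this function is within $O(1/j)$, for $\|\cdot\|_\A$, of
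\[
\big(g_j\cdot(\Xi*\kappa_j*u_j)\big)*\varphi=\Lambda*\kappa_j*u_j*\varphi .
\]
Finally $\Lambda*\kappa_j*(u_j*\varphi-\varphi)\to0$ uniformly. Thus $(M_j)$ is $\cE$-approximating. By property (a), the measure given by Proposition \ref{prop:glue} has the form $g\,\Xi$ with $g$ valued in $D$.
\end{proof}

A \emph{regular model set} is a cut and project set whose window is compact, topologically regular and has boundary of measure zero. Its Dirac comb has pure point diffraction along every van Hove sequence \cite{Sch}. Every Meyer set is contained in such a set (see \cite[Section 5]{Auj}, and enlarge the window).

\begin{cor}\label{cor:meyer}
If $\Lambda$ is supported on a regular model set $\Delta$, the summands $\Lambda_\pp$ and $\Lambda_\cc$ can be chosen supported on $\Delta$, with bounded weights. In particular a weighted Meyer set splits into weighted Meyer sets.
\end{cor}

\begin{proof}
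Apply Proposition \ref{prop:support} with $\Xi=\delta_\Delta$.
\end{proof}

The almost sure statement in \cite{Auj} also allows irregular windows. For these we make no claim beyond Proposition \ref{prop:support}.

\subsection{\textsf{Dependence on the van Hove sequence}}
One might hope to choose the summands independently of $\A$ whenever $\gh$ is independent of $\A$. This is false.

\begin{prop}\label{prop:nonuniform}
There is a bounded function $f$ on $\G=\Z$ with the same diffraction $\gh$ along every van Hove sequence, but with no decomposition $f=g+h$ into bounded functions having diffraction $\gh_\pp$ and $\gh_\cc$ along every van Hove sequence.
\end{prop}

\begin{proof}
Say that a bounded function has a \emph{uniform mean} if its averages over intervals converge as the length tends to infinity, uniformly in the position. It then has this mean along every van Hove sequence.

Let $f_0(x)=e^{2\pi i\beta x^2}$ with $\beta$ irrational. By Weyl's theorem, if $p$ is periodic and $z\neq0$, then $pf_0$ and $pf_0(\cdot+z)\overline{f_0}$ have uniform mean zero. Hence $f_0$ has Haar measure as diffraction. Moreover, if $F=pf_0+p'$ with $p,p'$ periodic, then $F(\cdot+z)\overline F$ has a uniform mean for every $z$.

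We define functions $f_i$ of this form inductively, starting with $q_0=1$. Choose a multiple $\ell_i\ge i^2$ of $q_{i-1}$ such that, for $|z|\le i$, the average of $f_{i-1}(\cdot+z)\overline{f_{i-1}}$ over any interval of length $\ell_i$ is within $1/i$ of its mean. Put $q_i=100^i\ell_i$ and $P_i=[0,\ell_i)+q_i\Z$. Let
\[
f_i(x)=f_{i-1}(x\bmod q_i)\ \text{ on }P_i,\qquad f_i=f_{i-1}\ \text{ elsewhere}.
\]
The $f_i$ stabilize on every finite set, to a function $f$ with $|f|=1$.

On each block $[k\ell_i,(k+1)\ell_i)$, the function $f$ copies some such block of $f_{i-1}$. So for $|z|\le i$ the averages of $f(\cdot+z)\overline f$ over all long intervals lie within $O(1/i)$ of one number. Thus $f$ has the same diffraction $\gh$ along all van Hove sequences. The divisibility conditions also show that $f$ is $q_i$-periodic on $P_i$.

Take $A_n=[0,n)$. The functions $f$ and $f_0$ differ at no more than $n\sum_i\ell_i/q_i=n/99$ points of $A_n$. So $\|f-f_0\|_\A\le1/4$.

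Suppose that $f=g+h$ as in the statement. Let $\cE$ be generated by the atoms of $\gh$ and all characters of finite order. Take $\kappa_j$ from Lemma \ref{lem:kernel}(i), with $\rho$ the sum of $\gh$, Haar measure and counting measure on $\cE$. Then $\|g-f*\kappa_j\|_\A\to0$ by Lemma \ref{lem:filter}, while $\|f_0*\kappa_j\|_\A\to0$. Hence $\|g\|_\A\le1/4$ and $\|h\|_\A\ge3/4$, so that $\gh_\cc\ne0$.

On the other hand, $\kappa_j(q_i\Z)$ is the average of $\widehat{\kappa_j}$ over the characters trivial on $q_i\Z$, and so tends to $1$. Therefore $f*\kappa_j\to f$ uniformly on $P_i$, which gives $\|h\,\I_{P_i}\|_\A=0$. So $P_i$ contains an interval of length $\ell_i$ on which $|h|^2$ has average less than $1/i$. Along the van Hove sequence formed by these intervals, $h$ has zero diffraction. This is a contradiction.
\end{proof}

\section{\textsf{Lifting other parts of the diffraction}}

Let $\Lambda$ be translation-bounded with diffraction $\gh$ along $\A$, and let $\cP\subseteq\Gh$ be Borel. Both results of this section use the following kernels. The function $\widehat{u_j}=|\widehat{v_j}|^2$ belongs to $L^1(\gh)\cap L^2(\gh)$. By Lemma \ref{lem:kernel}(ii) and dominated convergence, there is $k_j\in\Cc*u_j$ such that $r_j=\widehat{k_j}-\I_\cP\widehat{u_j}$ satisfies
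\begin{equation}\label{eq:rj}
\|r_j\|_{L^1(\gh)},\ \|r_j\|_{L^2(\gh)}\ \le\ \varepsilon_j:=\frac1{j\,(1+\|u_j\|_\infty)} .
\end{equation}
In particular $\widehat{k_j}\widehat\varphi\to\I_\cP\widehat\varphi$ in $L^2(\gh)$ for every $\varphi\in\Cc$.

\subsection{\textsf{Summands of slow growth}}

\begin{theo}\label{th:general}
For any weight $w$, the following are equivalent:
\begin{itemize}
\item[(a)] $\gh|_\cP$ is the Fourier transform of a measure;
\item[(b)] some decomposition $\Lambda=M+N$ lifts $\cP$;
\item[(c)] some decomposition $\Lambda=M+N$ with $|M|(t+U)=O(w(t))$ lifts $\cP$.
\end{itemize}
\end{theo}

\begin{proof}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are immediate. Assume that $\gh|_\cP=\widehat\eta$, and put $M_j=\Lambda*k_j$. Condition (A1) holds, so by Proposition \ref{prop:glue} it suffices to check (A2).

By \eqref{eq:test} and \eqref{eq:plancherel}, there are vague limits
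\[
[M_i,\Lambda]_n\to\gamma*k_i,\qquad[M_i,M_j]_n\to\gamma*k_i*\widetilde{k_j} .
\]
We claim that the convergence holds in variation on each compact set $L$. Let $N$ be $\Lambda$ or $M_j$. Since $M_i$ is a bounded uniformly continuous function, $[M_i,N]_n$ has the density
\[
t\longmapsto\frac1{|A_n|}\int_{A_n}\I_{A_n}(t+s)\,M_i(t+s)\,d\overline N(s).
\]
By \eqref{eq:mass}, deleting the indicator changes this by $o(1)$, uniformly on compact sets. The resulting functions are uniformly bounded and equicontinuous. Their vague convergence is therefore uniform on $L$, which proves the claim.

It remains to bound the limits. By \eqref{eq:FT} and \eqref{eq:rj}, $\|\gamma*k_i-\eta*u_i\|_\infty\le\|r_i\|_{L^1(\gh)}\le1$. Likewise
\[
\widehat{k_i}\overline{\widehat{k_j}}-\I_\cP\widehat{u_i}\widehat{u_j}=r_i\overline{r_j}+\I_\cP\big(\widehat{u_i}\,\overline{r_j}+r_i\widehat{u_j}\big)
\]
has norm at most $3$ in $L^1(\gh)$, so that $\|\gamma*k_i*\widetilde{k_j}-\eta*u_i*u_j\|_\infty\le3$. The $u_i$ are probability densities supported in $U$. Hence both limits have variation at most $|\eta|(L+\overline U+\overline U)+3|L|$ on $L$, for all $i$ and $j$.
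\end{proof}

\begin{cor}\label{cor:three}
There are measures $\Lambda_\pp,\Lambda_\ac,\Lambda_\sic$ with sum $\Lambda$ and diffraction $\gh_\pp,\gh_\ac,\gh_\sic$ along $\A$ if and only if $\gh_\ac$ is the Fourier transform of a measure. In that case, given a weight $w$, one can take $\Lambda_\pp$ translation-bounded and the other two summands of mass $O(w(t))$ on $t+U$.
\end{cor}

\begin{proof}
Necessity is clear. For sufficiency use Theorem \ref{th:exist}, and then apply Theorem \ref{th:general} to $\Lambda_\cc$, with $\cP$ the complement of a Haar null set carrying $\gh_\sic$.
\end{proof}

\begin{rem}\label{rem:meyer}
The condition always holds when $\G$ is discrete, by Bochner's theorem. It also holds when $\Lambda$ is a weighted Meyer set. Indeed $\gamma$ is then supported on a Meyer set, and by \cite{Str1,Str2} each part of the Lebesgue decomposition of $\gh$ is the Fourier transform of a measure. We do not claim that the summands $\Lambda_\ac$ and $\Lambda_\sic$ constructed above have Meyer set support.
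\end{rem}

\subsection{\textsf{Translation-bounded summands}}
Condition (b) below says that the operator $\cN_\varphi\mapsto\cN_\varphi^\cP$ is \emph{admissible} in the sense of \cite[Section 6]{Auj}, where admissibility is shown to characterize the existence of a corresponding Borel factor. So the problem for one generic measure is equivalent to the problem for the whole system.

\begin{theo}\label{th:admissible}
Let $\Lambda$ be generic along $\A$ for a system $(X,\G,m)$. The following are equivalent:
\begin{itemize}
\item[(a)] some decomposition of $\Lambda$ into translation-bounded measures lifts $\cP$;
\item[(b)] for each compact $K$ there is $R_K$ such that $\|\cN_\varphi^\cP\|_{L^\infty(m)}\le R_K\|\varphi\|_\infty$ for all $\varphi\in\Cc$ supported in $K$.
\end{itemize}
More generally, (b) holds whenever $\Lambda=M+N_1+\dots+N_r$ with summands as in Lemma \ref{lem:filter}.
\end{theo}

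\begin{proof}
Take such a decomposition, and kernels $k_j'$ from Lemma \ref{lem:kernel}(ii) for the sum of $\gh$ and the diffraction measures of the summands. Let $\varphi$ be supported in $K$ and put $R=\|M*\varphi\|_\infty\le c_K\|M\|\,\|\varphi\|_\infty$. By genericity and Lemma \ref{lem:filter},
\[
\big\|(|\cN_{k_j'*\varphi}|-R)_+\big\|_{L^2(m)}=\big\|(|\Lambda*k_j'*\varphi|-R)_+\big\|_\A\longrightarrow0 .
\]
Since $\cN_{k_j'*\varphi}\to\cN^\cP_\varphi$ in $L^2(m)$, we get $|\cN_\varphi^\cP|\le R$ almost everywhere. This proves (b).

Conversely assume (b). Put $V=U+U$ and $R=R_K$ with $K=\overline V+\overline U$. For $\phi\in\Cc$ supported in $V$ and almost every $\Lambda'\in X$,
\[
\int\phi(t)\,\cN^\cP_{u_j}(\Lambda'.t)\,dt=\cN^\cP_{\phi(-\,\cdot)*u_j}(\Lambda'),
\]
which has modulus at most $R\|\phi\|_\infty$. Letting $\phi$ run through a countable dense set, we obtain $\int_V|\cN^\cP_{u_j}(\Lambda'.t)|\,dt\le R$ almost everywhere.

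Take $k_j$ as in \eqref{eq:rj}, so that $\|\cN_{k_j}-\cN_{u_j}^\cP\|_{L^2(m)}\le\varepsilon_j$. By Chebyshev's inequality, the continuous function $b_j(\Lambda')=\int_V|\Lambda'*k_j|\,dt$ satisfies
\[
m(b_j>R+1)\le|V|^2\varepsilon_j^2 .
\]
Choose a continuous function $\chi$ on $[0,\infty)$ with $\I_{[0,R+1]}\le\chi\le\I_{[0,R+2]}$, and define
\[
M_j(t)=\chi\big(b_j(\Lambda.t)\big)\,(\Lambda*k_j)(t).
\]
If $M_j(s)\neq0$ for some $s\in t+U$, then $t+U\subseteq s+V$ and so $|M_j|(t+U)\le b_j(\Lambda.s)\le R+2$. Thus $\|M_j\|\le R+2$. By genericity,
\[
\|M_j-\Lambda*k_j\|_\A\le\big\|\cN_{k_j}\I_{\{b_j>R+1\}}\big\|_{L^2(m)}\le\varepsilon_j+R\,\|u_j\|_\infty|V|\,\varepsilon_j\longrightarrow0 .
\]
So $(M_j)$ is a norm-bounded $\cP$-approximating sequence, and Proposition \ref{prop:glue} gives (a).
\end{proof}

\section{\textsf{Point sets without a three-term decomposition}}\label{sec:examples}

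In this section $\G=\R$ and $e(t)=e^{2\pi it}$.

\subsection{\textsf{A Gaussian system}}
Let $\sigma$ be the Riesz product
\[
\sigma=\prod_{j\ge1}\big(1+j^{-1/2}\cos(2\pi4^jt)\big)
\]
on $\R/\Z$. It is a symmetric probability measure, and it is singular because $\sum1/j=\infty$ \cite[Chapter V, \S7]{Zyg}. Moreover $\sum_n|\widehat\sigma(n)|^4=\prod_j(1+1/(8j^2))<\infty$. So $\sigma$ is continuous, and $\sigma^{*q}$ is absolutely continuous for all $q\ge2$.

Let $(X^{(l)}_n)_{n\in\Z}$, $l\ge1$, be independent real centred stationary Gaussian processes with covariance $\widehat\sigma$, and let $(Z,T)$ be the shift system they generate. The space $L^2(Z)$ is the orthogonal sum of the Wiener chaoses $\mathcal H_q$, $q\ge0$, and spectral measures in $\mathcal H_q$ are absolutely continuous with respect to $\sigma^{*q}$ \cite[Chapter 14]{CFS}. Thus $Z$ is weakly mixing. Its singular continuous subspace is $\mathcal H_1$, the closed linear span of the $X_n^{(l)}$.

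Write $\Pi_1$ for the projection onto $\mathcal H_1$. Since orthogonal Gaussian variables are independent, it obeys two rules.
\begin{itemize}
\item[(G1)] If $F$ is a function of independent standard normal variables $X_1,\dots,X_d\in\mathcal H_1$, then $\Pi_1F=\sum_l\EE[FX_l]X_l$.
\item[(G2)] If $F$ and $F'$ depend on disjoint sets of processes, then $\Pi_1(FF')=\EE[F']\,\Pi_1F+\EE[F]\,\Pi_1F'$, and $\Pi_1F$, $\Pi_1F'$ lie in the orthogonal spans of these two sets of processes.
\end{itemize}

By the Jewett--Krieger theorem \cite{Jew,Kri}, we may take $T$ to be a strictly ergodic homeomorphism of a Cantor set $Z$. Let $Y$ be the group of $2$-adic integers and put
\[
\Omega=Y\times Z,\qquad T(y,z)=(y+1,Tz),
\]
with product measure $\PP$. Weakly mixing systems are disjoint from ergodic rotations \cite{Fur}, so $\PP$ is the only invariant probability measure on $\Omega$. It has full support, hence $\Omega$ is strictly ergodic. Tensoring with eigenfunctions only translates spectral measures. So the projection onto the singular continuous subspace of $L^2(\Omega)$ is $\Pi=\mathrm{id}\otimes\Pi_1$.

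Consider a measurable norm-bounded family $(\Lambda_\xi)_{\xi\in\Omega}$ of measures on $\R$ with $\Lambda_{T\xi}=\Lambda_\xi*\delta_{-1}$. The law $m$ of $\Lambda_\xi*\delta_{-s}$, for $(\xi,s)\in\Omega\times[0,1)$, is invariant and ergodic. Let $\gh$ be its diffraction. We regard $L^2(m)$ as a subspace of $L^2(\Omega\times[0,1))$, where $\cN_\varphi$ becomes
\[
F_\varphi(\xi,s)=\Lambda_\xi*\varphi(s).
\]

\begin{lem}\label{lem:sc}
If $\gh|_\cP=\gh_\sic$, then $\cN_\varphi^\cP(\cdot,s)=\Pi F_\varphi(\cdot,s)$ for almost every $s$.
\end{lem}

\begin{proof}
The isometry $\Theta$ intertwines multiplication by $e(\cdot)$ with composition by $T\times\mathrm{id}$. The spectral measure of $\Theta f$ for the latter operator is thus the image of $|f|^2\gh$ modulo $1$. Reduction modulo $1$ preserves each of the three spectral types. Hence $\cN^\cP_\varphi$ is the singular continuous component of $F_\varphi$ for $T\times\mathrm{id}$.
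\end{proof}

\subsection{\textsf{A subset of the integers}}

\begin{theo}\label{th:meyer}
There is a relatively dense set $S\subset\Z$ whose hull $X$ is strictly ergodic and has the following property. No $\Lambda\in X$ is a sum of three translation-bounded measures that have, along some van Hove sequence, pure point, absolutely continuous and singular continuous diffraction respectively.
\end{theo}

\begin{proof}
Indicators of clopen sets span a dense subspace of $L^2(Z)$. So there is a clopen set $E$ with $\Pi_1\I_E\ne0$. For $\xi=(y,z)$ let
\[
\Lambda_\xi=\sum_{n\in\Z}\I_E(T^nz)\,\delta_n .
\]
These are Dirac combs of relatively dense sets. Their translates form a topological factor $X$ of the suspension of $Z$, so $X$ is strictly ergodic.

Suppose that $\Lambda\in X$ has a decomposition as in the statement, and call $M$ the summand with singular continuous diffraction. Choose a Lebesgue null set $\cP$ that carries $\gh_\sic$ and the diffraction of $M$, and contains no atom of $\gh$ or of the diffraction of the pure point summand. Since $\Lambda$ is generic, Theorem \ref{th:admissible} shows that every $\cN_\varphi^\cP$ is bounded.

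Now take $\varphi$ supported in $(-\frac12,\frac12)$ and equal to $1$ on $[0,\frac14]$. For $s\in[0,\frac14]$ we have $F_\varphi(\xi,s)=\I_E(z)$. By Lemma \ref{lem:sc}, $\cN_\varphi^\cP(\xi,s)=\Pi_1\I_E(z)$ for these $s$. This is a non-degenerate Gaussian variable, hence unbounded, a contradiction.
\end{proof}

In particular this system has no Borel factors $X_\ac$ and $X_\sic$ of the kind sought in \cite{Auj}, since they would decompose almost every $\Lambda$ along $[-n,n]$. By Remark \ref{rem:meyer}, summands of arbitrarily slow growth do exist here.

\subsection{\textsf{A Delone set of finite local complexity}}
Fix an irrational number $\alpha\in(0,\frac12)$.

\begin{theo}\label{th:flc}
There is a Delone set $S\subset\R$, with gaps in $\{1-\alpha,1,1+\alpha\}$ and strictly ergodic hull, for which neither $\gh_\sic$ nor $\gh_\ac$ is the Fourier transform of a measure. In particular, neither of them is the diffraction of any measure.
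\end{theo}

The set will be $\{n+\alpha h(T^n\xi):n\in\Z\}$ for an unbounded function $h:\Omega\to\Z$ with $|h\circ T-h|\le1$. We build $h$ from bounded pieces. For bounded measurable $h:\Omega\to\Z$ put
\begin{align*}
c_h(n,j)&=\sum_{k\in\Z}\big\langle\Pi\I_{\{h\circ T^n=k+j\}},\Pi\I_{\{h=k\}}\big\rangle\\
&=\int_0^1\big\langle\Pi e(\theta\,h\circ T^n),\Pi e(\theta h)\big\rangle\,e(-j\theta)\,d\theta .
\end{align*}
We shall see that this is the mass at $n+\alpha j$ of the inverse transform of $\gh_\sic$. The second expression shows that
\begin{equation}\label{eq:cont}
|c_h(n,j)-c_{h'}(n,j)|\le4\,\PP(h\ne h')^{1/2}.
\end{equation}
Let $n_j=-\lfloor\alpha j\rfloor$, so that the numbers $x_j=n_j+\alpha j$ are distinct points of $[0,1)$. Write $c_h(j)=c_h(n_j,j)$. Let $Y_r$ be the set of $(y,z)\in\Omega$ with $y\equiv2^r\bmod2^{r+1}$.

The next lemma says that a rare and slowly varying displacement can create a large variation on $[0,1)$.

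\begin{lem}\label{lem:step}
Let $h:\Omega\to\Z$ be continuous with $\PP(h\ne0)\le\frac18$. Let $r\in\mathbb N$, $R>0$, and let $p\le\frac12$ be a power of $\frac12$. There are a continuous $g:\Omega\to\Z$ and a finite set $J\subset\Z$ such that
\[
\PP(g\ne0)\le p,\qquad|g\circ T-g|\le\I_{Y_r},\qquad\sum_{j\in J}|c_{h+g}(j)|>R .
\]
\end{lem}

\begin{proof}
\textbf{(i)} \textit{The size of the displacement.} Fix an integer $Q>2\max|h|$. For independent standard normal variables $X_1,\dots,X_d$ put
\[
v=Q\sum_{l=1}^d3^l\,\I_{\{X_l>0\}},
\]
and let $v'$ be defined in the same way from independent copies $X_l'$. By (G1),
\begin{equation}\label{eq:tau}
\|\Pi_1e(\theta v)\|^2=\sum_j\tau(j)\,e(j\theta),\qquad\tau(j)=\sum_{l=1}^d\EE\big[X_lX_l'\,\I_{\{v-v'=j\}}\big].
\end{equation}
Let $s_l,s_l'$ be the signs of $X_l,X_l'$. Given all the signs, $X_lX_l'$ has expectation $\frac2\pi s_ls_l'$. By uniqueness of balanced ternary expansions, $v-v'$ determines every product $s_ls'_l$. Hence
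\[
\sum_j|\tau(j)|=\frac2\pi\,\EE\Big|\sum_{l=1}^ds_ls_l'\Big|\ge\frac2\pi\sqrt{\frac d3},
\]
where the inequality follows from H\"older's inequality and the second and fourth moments. Also $\tau(0)=\frac2\pi d\,2^{-d}\le1$. Let $J\subset Q\Z$ be the set of non-zero values of $v-v'$, and fix $d$ so large that
\begin{equation}\label{eq:d}
\frac p2\sum_{j\in J}|\tau(j)|-p>R+2 .
\end{equation}

\textbf{(ii)} \textit{Definition of $g$.} Choose $0<\delta\le\frac18$ with $4\,\#J\sqrt{3\delta}\le1$. There is an integer-valued $h^\circ$ with $|h^\circ|\le\max|h|$ and $\PP(h^\circ\ne h)\le\delta$ that depends only on $y\bmod2^s$ and the processes $X^{(1)},\dots,X^{(l_0)}$, for some $s$ and $l_0$. Let $v^\circ$ be the function $v$ of the variables $X_l=X_0^{(l_0+l)}$, and let $H$ be its maximum. Choose a continuous $v^\bullet:Z\to\{0,\dots,H\}$ with $\PP(v^\bullet\ne v^\circ)\le\delta$.

Let $\ell$ be a large power of $2$, put $q=\ell/p$, and let $t=t(y)\in[0,q)$ be the residue of $y$ modulo $q$. With $D_r=2^r+2^{r+1}\Z$, define
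\[
\phi(t)=\min\big\{\#(D_r\cap[0,t)),\ \#(D_r\cap[t,\ell))\big\},
\]
\[
g(y,z)=\min\{v^\bullet(T^{-t}z),\phi(t)\},\qquad g^\circ(y,z)=v^\circ(T^{-t}z)\,\I_{\{t<\ell\}} .
\]
The function $g$ is continuous and vanishes for $t=0$ and for $t\ge\ell$. So $\PP(g\ne0)\le p$. Along an orbit, $T^{-t}z$ stays constant while $t$ runs from $0$ to $q-1$, and $|\phi(t+1)-\phi(t)|\le\I_{D_r}(t)$. Hence $|g\circ T-g|\le\I_{Y_r}$.

We have $\phi(t)\ge H$ for $2^{r+1}H\le t\le\ell-2^{r+1}H$. So $\PP(g\ne g^\circ)\le2\delta$ when $\ell$ is large. By \eqref{eq:cont} and the choice of $\delta$, it suffices to show that $\sum_{j\in J}|c_{h^\circ+g^\circ}(j)|>R+1$ for large $\ell$.

\textbf{(iii)} \textit{The coefficients.} Fix $j\in J$ and put $n=n_j$. As $\Pi$ acts only on the variable $z$, we have $c_{h^\circ+g^\circ}(j)=\int_YI(y)\,dy$, where $I(y)$ is the $j$-th Fourier coefficient of
\[
\Psi_y(\theta)=\big\langle\Pi_1e\big(\theta(h_n+g_n)\big),\Pi_1e\big(\theta(h_0+g_0)\big)\big\rangle_{L^2(Z)} .
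\]
Here $h_k(z)=h^\circ(T^k(y,z))$ and $g_k(z)=g^\circ(T^k(y,z))$, and $|I(y)|\le1$. Outside a set of $y$ of measure at most $4|n|/q$, one of the following two cases occurs.

In the first case $t(y)\ge\ell$ and $t(y+n)\ge\ell$. Then $g_0=g_n=0$, so $\Psi_y$ is a trigonometric polynomial of degree less than $Q$, and $I(y)=0$.

In the second case $t(y)<\ell$ and $t(y+n)=t(y)+n<\ell$. Then $g_0=g_n=v^\circ\circ T^{-t(y)}$. This variable is a copy of $v$ built from processes on which $h_0$ and $h_n$ do not depend. By (G2),
\begin{align*}
\Psi_y(\theta)={}&\big\langle\Pi_1e(\theta h_n),\Pi_1e(\theta h_0)\big\rangle\,|\EE\,e(\theta v)|^2\\
&+\EE\,e(\theta h_n)\,\overline{\EE\,e(\theta h_0)}\ \|\Pi_1e(\theta v)\|^2 .
\end{align*}
The factors involving $h_0,h_n$ have degree less than $Q$, and those involving $v$ have frequencies in $Q\Z$. Since $j\in Q\Z$, only the constant terms $a(y)$ and $b(y)$ of the former contribute. With \eqref{eq:tau},
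\[
I(y)=a(y)\,\PP(v-v'=j)+b(y)\,\tau(j).
\]
Here $|a(y)|\le1$ and, with probabilities taken on $Z$,
\[
b(y)=\sum_k\PP(h_n=k)\,\PP(h_0=k)\ge\PP(h_n=0)+\PP(h_0=0)-1 .
\]
Once $2^s$ divides $\ell$, the event $\{t<\ell\}$ is independent of $y\bmod2^s$. As $\PP(h^\circ=0)\ge\frac34$, we get $\int_{\{t<\ell\}}b\,dy\ge p/2$. Therefore, as $\ell\to\infty$,
\[
|c_{h^\circ+g^\circ}(j)|\ge\frac p2\,|\tau(j)|-p\,\PP(v-v'=j)-o(1).
\]
Summing over the finite set $J$ and using \eqref{eq:d} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flc}]
\textbf{(i)} \textit{Construction.} Start from $h^{0}=0$. For $i\ge1$ apply Lemma \ref{lem:step} to $h^{i-1}$ with $r=i$, $R=i+1$ and $p=p_i$, obtaining $g^i$ and $J_i$, and put $h^i=h^{i-1}+g^i$. We choose $p_i\le2^{-i-3}$, so that $\PP(h^i\ne0)\le\frac18$ throughout. We also require $p_i\le2^{-i}(4\,\#J_k)^{-2}$ for all $k<i$. By the Borel--Cantelli lemma, $h^i$ stabilizes almost everywhere to a function $h$, and
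\begin{equation}\label{eq:tail}
4\,\PP(h\ne h^i)^{1/2}\le\frac1{\#J_i},\qquad\sum_{j\in J_i}|c_{h^i}(j)|>i+1 .
\end{equation}
The sets $Y_i$ are disjoint. So $\Delta=\sum_i(g^i\circ T-g^i)$ is defined everywhere, takes values in $\{0,\pm1\}$ and is continuous off the fibre $\{y=0\}$. It equals $h\circ T-h$ almost everywhere. For almost every $\xi$, the set
\[
S_\xi=\{n+\alpha h(T^n\xi):n\in\Z\}
\]
thus has successive gaps $1+\alpha\Delta(T^n\xi)$. Let $\Lambda_\xi$ be its Dirac comb, and let $\gh$ be the diffraction of this family.

\textbf{(ii)} \textit{Strict ergodicity.} Consider the set of $\xi$ at which a given finite word starts in the sequence $(\Delta(T^n\xi))_n$. Its boundary lies in finitely many fibres over integers $y$, and so has measure zero. By unique ergodicity of $\Omega$, every word has a uniform frequency. If $y\notin\Z$, then $\Delta$ is continuous at every point of the orbit of $\xi$. By minimality, every word that occurs then recurs with bounded gaps. So almost every $S_\xi$ is repetitive with uniform patch frequencies, and its hull is strictly ergodic \cite{LMS}. By the ergodic theorem, almost every $S_\xi$ has diffraction $\gh$. We let $S$ be one such set.

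\textbf{(iii)} \textit{The atoms.} Suppose that $\gh_\sic=\widehat\eta$ for a measure $\eta$. Let $\varphi\ge0$ be continuous and supported in $(-\frac14,\frac14)$, with $\int\varphi^2=1$. For $h'$ equal to $h$ or to some $h^i$, put
\[
F^{h'}(\xi,s)=\sum_n\varphi\big(s-n-\alpha h'(T^n\xi)\big),
\]
\[
\Phi_{h'}(x)=\int_0^1\big\langle\Pi F^{h'}(\cdot,s+x),\Pi F^{h'}(\cdot,s)\big\rangle\,ds .
\]
By Lemma \ref{lem:sc} and \eqref{eq:FT}, $\Phi_h=\eta*\varphi*\widetilde\varphi$. For the bounded function $h^i$, expand $F^{h^i}$ according to the values of $h^i$ and unfold the integral. This gives the locally finite sum
\[
\Phi_{h^i}(x)=\sum_{n,j}c_{h^i}(n,j)\,(\varphi*\widetilde\varphi)(x-n-\alpha j).
\]

The terms of $F^{h'}$ have disjoint supports in $s$, because the gaps exceed $\frac12$. By invariance of $\PP$, the part of the sum where $T^n\xi$ lies in a given set $B$ therefore has squared norm $\PP(B)$ in $L^2(\Omega\times[0,1))$. Hence $\|F^{h'}\|=1$ and $\|F^h-F^{h^i}\|\le2\,\PP(h\ne h^i)^{1/2}$. Translation in $s$ preserves these norms. By \eqref{eq:tail},
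\[
|\Phi_h(x)-\Phi_{h^i}(x)|\le\frac1{\#J_i}
\]
for all $x$ and all $\varphi$ as above.

Now let the support of $\varphi$ shrink to $\{0\}$. Then $\varphi*\widetilde\varphi\to\I_{\{0\}}$ boundedly. Taking $x=x_j$ we obtain $|\eta(\{x_j\})-c_{h^i}(j)|\le1/\#J_i$, whence
\[
|\eta|([0,1))\ge\sum_{j\in J_i}|\eta(\{x_j\})|>i
\]
for every $i$. This is impossible for a Radon measure.

Finally, $\gh$ and $\gh_\pp$ are Fourier transforms of measures. If $\gh_\ac$ were one, so would be $\gh_\sic=\gh-\gh_\pp-\gh_\ac$.
\end{proof}

\begin{rem}
The product $S^d$ gives an example in $\R^d$ for every $d\geq2$. The absolutely continuous part of its diffraction is $\gh_\ac^{\,\otimes d}$, and $\gh_\ac\ne0$. If this were the transform of a measure, then integrating out the last $d-1$ variables against a suitable function $\psi*\widetilde\psi$ would exhibit $\gh_\ac$ as the transform of a measure on $\R$.
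\end{rem}

\section{\textsf{Appendix: Construction of the kernels}}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Replacing $\rho$ by an equivalent measure, we may assume that it is finite. It is enough to obtain convergence in $L^2(\rho)$ and then pass to a subsequence.

(i) Let $(E_j)$ be a F\o lner sequence of finite sets in the countable Abelian group $\cE$. The non-negative trigonometric polynomial
\[
F_j=\frac1{\#E_j}\Big|\sum_{\omega\in E_j}\omega\Big|^2=\sum_{\omega}b_j(\omega)\,\omega,\qquad b_j(\omega)=\frac{\#(E_j\cap\omega E_j)}{\#E_j},
\]
has constant term $1$, and $b_j\to\I_\cE$ pointwise on $\Gh$. The average of a non-trivial character over $A_n$ tends to zero. So, as $n\to\infty$, the Fourier transform of the probability measure proportional to $F_j\I_{A_n}\,dt$ tends pointwise to $b_j$. All these functions are bounded by $1$. By dominated convergence we can choose $n=n(j)$ so that the transforms converge to $\I_\cE$ in $L^2(\rho)$.

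(ii) By regularity of $\rho$, the function $\I_\cP$ is a limit in $L^2(\rho)$ of functions in $\mathcal C_c(\Gh)$ with values in $[0,1]$. Each of these is a uniform limit of transforms $\widehat k$ with $k\in\Cc$, by the Stone--Weierstrass theorem.
\end{proof}

\end{document}
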